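\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[Polynomial bounds and commuting probability]{Polynomial bounds for subgroups with large commuting probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Suppose that a random element of a finite group $G$ commutes with a random element of a subgroup $K$ with probability at least $\epsilon$. We prove that there are subgroups $T\leq G$ and $B\leq K$ with $[G:T]\,[K:B]\,|[T,B]|\leq\epsilon^{-4}$. This is a polynomial form of a theorem of Detomi and Shumyatsky, and it is best possible up to the value of the exponent. If $T$ is required to be normal and $\epsilon=1/n$, the optimal bound for $[G:T]$ is exactly $n!$. If $K$ is normal, both $T$ and $B$ can be taken normal with polynomial bounds.

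\noindent We also obtain polynomial bounds in P. M. Neumann's theorem. The proofs use Shannon entropy and do not depend on the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

For subgroups $K$ and $H$ of a finite group $G$, put
$$Pr(K,H)=\frac{|\{(x,y)\in K\times H\ :\ xy=yx\}|}{|K||H|}=\frac1{|H|}\sum_{y\in H}\frac1{|y^K|}.$$
The number $Pr(G)=Pr(G,G)$ is the {\it commuting probability} of $G$. By a theorem of P. M. Neumann \cite{neumann} (see also \cite{eberhard}), if $Pr(G)\geq\epsilon>0$, then $G$ has a normal subgroup $R$, nilpotent of class at most $2$, for which $[G:R]$ and $|R'|$ are bounded in terms of $\epsilon$. Detomi and Shumyatsky \cite[Proposition 1.2]{ds} found the following relative version.

\begin{theorem}[Detomi and Shumyatsky]\label{old} If $K$ is a subgroup of a finite group $G$ with $Pr(K,G)\geq\epsilon>0$, then one can find $T\trianglelefteq G$ and $B\leq K$ for which $[G:T]$, $[K:B]$ and $|[T,B]|$ are bounded in terms of $\epsilon$ alone.
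\end{theorem}

This has since been extended to approximate subgroups \cite{dms} and to groups with operators \cite{dgms}. These statements are qualitative. The proof in \cite{ds} gives $[K:B]\leq2/\epsilon$ and $[G:T]\leq\lfloor2/\epsilon\rfloor!$, but it estimates $|[T,B]|$ starting from conjugacy classes of size up to $(2/\epsilon)^{6/\epsilon}$, so that bound is worse than exponential in $1/\epsilon$. Polynomial bounds are known in the model case of bilinear maps over finite fields \cite{akz,cm,lampert,mz}. To our knowledge they have not been obtained for general finite groups, even when $K=G$. Our main result provides them.

\begin{theorem}\label{main} Let $K$ be a subgroup of a finite group $G$ with $Pr(K,G)\geq\epsilon>0$. Then there are subgroups $T\leq G$ and $B\leq K\cap T$ such that
$$[G:T]\,[K:B]\,|[T,B]|\leq\epsilon^{-4}.$$
If $K$ is abelian, then $\epsilon^{-4}$ can be replaced by $\epsilon^{-3}$.
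\end{theorem}

Let $\sigma(K,G)$ be the least value of $[G:T]\,[K:B]\,|[T,B]|$ over all $T\leq G$ and $B\leq K$. An element of $T$ has at most $|[T,B]|$ conjugates under $B$, so counting the commuting pairs in $B\times T$ gives $Pr(K,G)\geq\sigma(K,G)^{-1}$. Hence
$$\sigma(K,G)^{-1}\leq Pr(K,G)\leq\sigma(K,G)^{-1/4},$$
and only the exponent in Theorem \ref{main} is open to improvement. We have not determined the best exponent. Example \ref{exdiag} shows that it is at least $\log2/\log(4/3)=2.409\ldots$

The subgroup $T$ in Theorem \ref{main} need not be normal. This cannot be avoided, and the next theorem gives the exact cost of normality.

\begin{theorem}\label{factorial} Let $n$ be a positive integer, and let $K$ be a subgroup of a finite group $G$ with $Pr(K,G)\geq1/n$. Then there are $T\trianglelefteq G$ and $B\leq K$ such that
$$[G:T]\leq n!\qquad\text{and}\qquad[K:B]\,|[T,B]|\leq n^5.$$
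For every $n$ the bound $n!$ is best possible, even if $n^5$ is replaced by an arbitrary function of $n$.
\end{theorem}

In several applications of Theorem \ref{old} the subgroup $K$ is normal. In that case the factorial disappears.

\begin{theorem}\label{normal} There is an absolute constant $C$ with the following property. If $K$ is a normal subgroup of a finite group $G$ with $Pr(K,G)\geq\epsilon>0$, then $G$ has normal subgroups $T$ and $B$, with $B\leq K$, such that
$$[G:T]\,[K:B]\,|[T,B]|\leq\epsilon^{-C}.$$
If $K$ is characteristic in $G$, then $T$ and $B$ can be chosen characteristic.
\end{theorem}

Our proof gives $C=3072$, which we have not tried to optimize. For $K=G$ we obtain the full conclusion of Neumann's theorem with polynomial bounds.

\begin{theorem}\label{polyneumann} A finite group $G$ with $Pr(G)\geq\epsilon>0$ has a nilpotent subgroup $M$ of class at most $2$ with $[G:M]\,|M'|\leq\epsilon^{-3}$. It also has a characteristic nilpotent subgroup $R$ of class at most $2$ with $[G:R]\,|R'|\leq\epsilon^{-216}$.
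\end{theorem}

The usual route to such results is through B. H. Neumann's theorem \cite{bhn}, which bounds $|G'|$ when all conjugacy classes of $G$ have size at most $m$. That step is not polynomial, since $|G'|$ can be as large as $m^{(1+\log_2m)/2}$ (see \cite{gm} for an upper bound of nearly this size). We use the following substitute.

\begin{theorem}\label{action} Let a finite group $K$ act by automorphisms on a finite group $G$, and suppose that the geometric mean of the numbers $|g^K|$, for $g\in G$, is at most $m$. Then $K$ has a normal subgroup $B$ such that
$$[K:B]\,|[G,B]|\leq m^2.$$
The exponent $2$ is best possible, even if every orbit has size at most $m$.
\end{theorem}

Section 2 contains the entropy argument on which everything else rests. The bounds in Theorems \ref{main}, \ref{factorial} and \ref{action} are proved in Section 3, and Theorems \ref{normal} and \ref{polyneumann} in Section 4. The sharpness statements are verified in Section 5.

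\section{The key result}

All groups in this paper are finite, logarithms are natural unless a base is shown, and $\E$ denotes expectation. The aim of this section is the following measuring argument, in the spirit of Chermak and Delgado \cite{cd}.

\begin{proposition}\label{key} Let $X\leq H\trianglelefteq\Gamma$, and let $t$ be a real number. For $S\leq H$ put
$$f(S)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\log|S\cap X^g|-t\log|S|.$$
Among the subgroups of $H$ at which $f$ is maximal there is one containing all the others. It is normal in $\Gamma$.
\end{proposition}

The difficulty is that the join of two subgroups can be much larger than their product. We get around it by extending $f$ to probability distributions and showing that a convolution of maximizers is a maximizer. This idea comes from K. Ball's inequality in the theory of Brascamp--Lieb inequalities. Bennett and Jeong \cite[Section 6]{bj} used it for homomorphisms of finite groups, that is, for quotients by normal subgroups. Our observation is that it also works for cosets of arbitrary subgroups, provided that one averages over conjugates. For related inequalities in symmetric groups see \cite{bc}.

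We write $\Ent$ for Shannon entropy. We need only the chain rule and the fact that conditioning does not increase entropy. If $Z$ is a random element of $H$ and $Y\leq H$, then $ZY$ is a random left coset of $Y$. Set
$$h_Y(Z)=\Ent(Z\mid ZY)=\Ent(Z)-\Ent(ZY)$$
and, in the notation of Proposition \ref{key},
$$F(Z)=\frac1{|\Gamma|}\sum_{g\in\Gamma}h_{X^g}(Z)-t\,\Ent(Z).$$
The number $F(Z)$ is a continuous function of the distribution of $Z$, and $F(xZ)=F(Z)$ for every $x\in H$. If $Z$ is uniform on a subgroup $S$, then $h_Y(Z)=\log|S\cap Y|$, and so $F(Z)=f(S)$.

\begin{lemma}\label{ball} Let $U$ and $V$ be independent random elements of $H$, and let $Z=UV$. For $z$ in the support of $Z$, let $V_z$ denote $V$ conditioned on $Z=z$. Then
$$F(U)+F(V)\leq F(Z)+\sum_z\Prob(Z=z)F(V_z).$$
\end{lemma}

\begin{proof} The pairs $(U,V)$ and $(Z,V)$ determine each other, so
\begin{equation}\label{total}
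\Ent(U)+\Ent(V)=\Ent(Z,V)=\Ent(Z)+\sum_z\Prob(Z=z)\Ent(V_z).
\end{equation}
Fix $Y\leq H$. On the event $VY=vY$ we have $ZY=U(vYv^{-1})v$, and conditioning on this event does not change the distribution of $U$. Therefore
$$\Ent(ZY\mid VY)=\sum_v\Prob(V=v)\,\Ent\big(U(vYv^{-1})\big).$$
It follows that
\begin{align*}
\Ent(Z,V\mid VY,ZY)&=\Ent(U)+\Ent(V)-\Ent(VY)-\Ent(ZY\mid VY)\\
&=h_Y(V)+\sum_v\Prob(V=v)\,h_{vYv^{-1}}(U).
\end{align*}
On the other hand, the chain rule gives
\begin{align*}
\Ent(Z,V\mid VY,ZY)&=\Ent(Z\mid VY,ZY)+\Ent(V\mid Z,VY)\\
&\leq h_Y(Z)+\sum_z\Prob(Z=z)\,h_Y(V_z).
\end{align*}
Take $Y=X^g$ and average over $g\in\Gamma$. For each fixed $v$ the subgroup $vX^gv^{-1}=X^{gv^{-1}}$ has the same distribution as $X^g$. Hence
$$\E_gh_{X^g}(U)+\E_gh_{X^g}(V)\leq\E_gh_{X^g}(Z)+\sum_z\Prob(Z=z)\,\E_gh_{X^g}(V_z).$$
Subtracting $t$ times \eqref{total} proves the lemma.
\end{proof}

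\begin{proof}[Proof of Proposition \ref{key}] By compactness $F$ attains a maximum value $F_0$. Call $Z$ {\it extremal} if $F(Z)=F_0$. If $U$ and $V$ are independent and extremal, Lemma \ref{ball} gives $2F_0\leq F(UV)+F_0$, so $UV$ is extremal.

Let $Z$ be extremal with $\Prob(Z=1)>0$, and let $S$ be the subgroup generated by its support. Products of independent copies of $Z$ are extremal. They form an irreducible aperiodic random walk on $S$, so their distributions converge to the uniform one on $S$. By continuity, $f(S)=F_0$. Such a $Z$ exists, since left translation preserves $F$. Thus $F_0$ is also the maximum of $f$.

Now suppose that $f(S_1)=f(S_2)=F_0$. The product of independent uniform elements of $S_1$ and $S_2$ is extremal and has support $S_1S_2$. By the previous paragraph $f(\langle S_1,S_2\rangle)=F_0$. So the subgroup generated by all maximizers of $f$ is a maximizer. It is normal in $\Gamma$, because $f$ is invariant under conjugation.
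\end{proof}

\begin{remark}\label{close} Let $X\leq\Gamma$, and suppose that the geometric mean of the indices $[X:X\cap X^g]$, for $g\in\Gamma$, is at most $m$. Let $N$ be the subgroup given by Proposition \ref{key} for $H=\Gamma$ and $t=1/2$. Then
$$\log|X\cap N|-\tfrac12\log|N|=f(N)\geq f(X)\geq\tfrac12\log|X|-\log m,$$
that is,
$$[X:X\cap N]\,[N:X\cap N]\leq m^2.$$
For conjugates in a finite group, this is a quadratic bound in the theorem of Schlichting \cite{schlichting} and Bergman and Lenstra \cite{bl} on subgroups close to normal subgroups.
\end{remark}

\section{Polynomial bounds}

We begin with the statement about orbits.

\begin{proof}[Proof of Theorem \ref{action}] Let $\Gamma=G\rtimes K$. A uniformly random conjugate of $K$ in $\Gamma$ has the form $K^g$ with $g$ uniform in $G$. Moreover $K\cap K^g=C_K(g)$, and this subgroup has index $|g^K|$ in $K$. By Remark \ref{close} there is $N\trianglelefteq\Gamma$ such that $B=K\cap N$ satisfies $[K:B]\,[N:B]\leq m^2$. The subgroup $[G,B]$ lies in $N\cap G$, which meets $B$ trivially. Hence $|[G,B]|\leq[N:B]$, and the bound follows. For sharpness see Example \ref{exwedge}.
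\end{proof}

To use this theorem we need a large subgroup whose elements have few $K$-conjugates on average. A suitable centralizer will do. The argument is an instance of dependent random choice; compare the treatment of trilinear forms in \cite{lampert}. Given $K\leq G$ and $b\in K$, write
$$n_b=|b^G|\qquad\text{and}\qquad m_b=\frac1{|C_G(b)|}\sum_{a\in C_G(b)}|a^K|.$$

\begin{lemma}\label{choice} Suppose that $Pr(K,G)\geq\epsilon>0$, and let $u,v>0$. Then there is $b\in K$ such that $un_b+vm_b\leq(u+v)/\epsilon$.
\end{lemma}

\begin{proof} Choose $(a,b)$ uniformly from the set $\Omega$ of commuting pairs in $G\times K$. Then
$$\E\,n_b=\frac1{|\Omega|}\sum_{b\in K}|C_G(b)||b^G|=\frac{|G||K|}{|\Omega|}\leq\frac1\epsilon.$$
Given $b$, the element $a$ is uniform in $C_G(b)$. Therefore
$$\E\,m_b=\E\,|a^K|=\frac1{|\Omega|}\sum_{a\in G}|C_K(a)||a^K|=\frac{|G||K|}{|\Omega|}\leq\frac1\epsilon.$$
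So the expectation of $un_b+vm_b$ is at most $(u+v)/\epsilon$.
\end{proof}

\begin{lemma}\label{cent} Let $b\in K$ and $T=C_G(b)$. Then there is $B\leq K\cap T$ such that
$$[K:B]\,|[T,B]|\leq|b^K|\,m_b^2\leq n_bm_b^2.$$
\end{lemma}

\begin{proof} The group $K_1=K\cap T$ acts on $T$ by conjugation. The arithmetic mean of $|a^{K_1}|$ over $a\in T$ is at most $m_b$, and hence so is the geometric mean. Theorem \ref{action} gives $B\leq K_1$ with $[K_1:B]\,|[T,B]|\leq m_b^2$. Finally, $[K:K_1]=|b^K|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] By Lemma \ref{choice} there is $b\in K$ with $n_b+m_b\leq2/\epsilon$, whence $n_bm_b\leq\epsilon^{-2}$. For $T$ and $B$ as in Lemma \ref{cent} we have $[G:T]=n_b$, and so
$$[G:T]\,[K:B]\,|[T,B]|\leq n_b^2m_b^2\leq\epsilon^{-4}.$$
If $K$ is abelian, choose instead $b$ with $n_b+2m_b\leq3/\epsilon$. Since $|b^K|=1$, the product is now at most $n_bm_b^2$. By the inequality of arithmetic and geometric means this is at most $\epsilon^{-3}$.
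\end{proof}

\begin{proof}[Proof of Theorem \ref{factorial}] By Lemma \ref{choice} there is $b\in K$ with $n\,n_b+m_b\leq n(n+1)$. Since $n_b$ is a positive integer and $m_b>0$, this forces $n_b\leq n$ and $m_b\leq n^2$. Lemma \ref{cent} gives $B\leq K$ with $[K:B]\,|[C_G(b),B]|\leq n^5$. Let $T$ be the kernel of the action of $G$ on $b^G$. Then $T\leq C_G(b)$ and $[G:T]\leq n!$, as required. For sharpness see Example \ref{exwreath}.
\end{proof}

\begin{remark} Let $\phi:U\times V\to W$ be a bilinear map of finite vector spaces over $\mathbb F_p$, with $p$ prime. Its analytic rank is $-\log_p\Prob(\phi(u,v)=0)$. Its slice rank is the least value of
$$\operatorname{codim}U_0+\operatorname{codim}V_0+\dim\langle\phi(U_0,V_0)\rangle$$
over subspaces $U_0\leq U$ and $V_0\leq V$. Let $u\in U$ act on $V\oplus W$ by $(v,w)\mapsto(v,w+\phi(u,v))$. Theorem \ref{main}, for $G=(V\oplus W)\rtimes U$ and $K=V$, shows that the slice rank is at most $3$ times the analytic rank. Moshkovitz and Zhu \cite{mz} obtained the factor $3+2/(p-1)$. The factor $3$ is stated in \cite{akz}, but that claim is questioned in a footnote of \cite{mz}.
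\end{remark}

\section{Normal and characteristic subgroups}

Normal cores and normal closures are too expensive for polynomial bounds. We use Proposition \ref{key} instead, to reach a section in which a few random conjugates of a given subgroup are almost in general position.

For subgroups $X_1,\dots,X_k$ of a group $P$, put
$$d_P(X_1,\dots,X_k)=\sum_{i=1}^k\log[P:X_i]-\log[P:X_1\cap\dots\cap X_k],$$
and write $\widehat X_i=\bigcap_{j\neq i}X_j$.

\begin{lemma}\label{spread} Let $X\leq H\trianglelefteq\Gamma$ and $0<\alpha<1$. Let $g_1,g_2,\dots$ be independent uniform elements of $\Gamma$.
\begin{enumerate}
\item There is $P\trianglelefteq\Gamma$ with $P\leq H$ and $[H:P]\leq[H:X]^{1/\alpha}$ such that, for every $k$, the subgroups $X_i=P\cap X^{g_i}$ satisfy
$$\E\,d_P(X_1,\dots,X_k)\leq\binom k2\alpha\log[H:X].$$
\item There is $N\trianglelefteq\Gamma$ with $|N|\leq|X|^{1/\alpha}$ such that
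$$\E\log[X^{g_1}N\cap X^{g_2}N:N]\leq\alpha\log|X|.$$
\end{enumerate}
\end{lemma}

\begin{proof} (1) Let $P$ be given by Proposition \ref{key} with $t=1-\alpha$. In this case
$$f(S)=\alpha\log|S|-\E_g\log[S:S\cap X^g].$$
The inequalities $\alpha\log|P|\geq f(P)\geq f(H)\geq\alpha\log|H|-\log[H:X]$ give the bound on $[H:P]$. Fix $g_1,\dots,g_{k-1}$, where $k\geq2$, and put $S=X_1\cap\dots\cap X_{k-1}$. Then
$$d_P(X_1,\dots,X_k)-d_P(X_1,\dots,X_{k-1})=\log[P:X_k]-\log[S:S\cap X_k].$$
Since $f(S)\leq f(P)$, the average of the right-hand side over $g_k$ is at most $\alpha\log[P:S]\leq(k-1)\alpha\log[H:X]$. As $d_P(X_1)=0$, the claim follows by induction on $k$.

(2) Let $N$ be given by Proposition \ref{key} with $t=\alpha$. The bound on $|N|$ follows from $\log|X|-\alpha\log|N|\geq f(N)\geq f(1)=0$. Fix $g_1$ and put $S=X^{g_1}N$. By the modular law $[S\cap X^gN:N]=|S\cap X^g|/|N\cap X^g|$. Since $f(S)\leq f(N)$, the logarithm of this index has average at most $\alpha\log[S:N]\leq\alpha\log|X|$.
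\end{proof}

\begin{lemma}\label{product} Let $X_1,\dots,X_k\leq P$, where $k\geq2$, and put $d=d_P(X_1,\dots,X_k)$. If $Y_i\leq\widehat X_i$ for each $i$, then the set $Y_1\cdots Y_k$ satisfies
$$\frac{|P|}{|Y_1\cdots Y_k|}\leq e^{(k-1)d}\prod_{i=1}^k[\widehat X_i:Y_i].$$
\end{lemma}

\begin{proof} Put $X_0=X_1\cap\dots\cap X_k$. The set $Y_1\cdots Y_{i-1}$ lies in $X_i$. Since $Y_i\cap X_i\leq X_0$, the subgroup $Y_i$ meets at least $|Y_i|/|X_0|$ right cosets of $X_i$. Hence $|Y_1\cdots Y_i|\geq|Y_1\cdots Y_{i-1}||Y_i|/|X_0|$, and so
$$|Y_1\cdots Y_k|\geq|X_0|\prod_{i=1}^k\frac{[\widehat X_i:X_0]}{[\widehat X_i:Y_i]}.$$
We have $[P:X_0]=e^{-d}\prod_j[P:X_j]$ and $[P:\widehat X_i]\leq\prod_{j\neq i}[P:X_j]$. Therefore $[\widehat X_i:X_0]\geq e^{-d}[P:X_i]$. Multiplying over $i$, we get $\prod_i[\widehat X_i:X_0]\geq e^{-(k-1)d}[P:X_0]$, and the lemma follows.
\end{proof}

We will prove Theorem \ref{normal} in the form below. Its two assertions correspond to $\Gamma=G$ and to $\Gamma=G\rtimes\operatorname{Aut}(G)$.
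\medskip

\noindent{\it Let $K\leq G$ be normal subgroups of $\Gamma$, and let $\lambda=-\log Pr(K,G)$. Then there are $T\leq G$ and $B\leq K$, both normal in $\Gamma$, such that $\log\big([G:T]\,[K:B]\,|[T,B]|\big)\leq3072\lambda$.}

\begin{proof}[Proof of Theorem \ref{normal}] We use induction on $|\Gamma|+|G|+|K|$. If $\lambda=0$, take $T=G$ and $B=K$. Assume that $\lambda>0$. Let $T_0\leq G$ and $B_0\leq K$ be given by Theorem \ref{main}, and put
$$W=[T_0,B_0],\quad\tau=\log[G:T_0],\quad\beta=\log[K:B_0],\quad\omega=\log|W|.$$
Thus $\tau+\beta+\omega\leq4\lambda$. Set $\alpha=1/192$. Apply Lemma \ref{spread}(1) to $T_0\leq G$ and to $B_0\leq K$, and Lemma \ref{spread}(2) to $W$. We obtain normal subgroups $P\leq G$, $Q\leq K$ and $N$ of $\Gamma$ with
\begin{equation}\label{cost}
\log\big([G:P]\,[K:Q]\,|N|\big)\leq768\lambda.
\end{equation}
Bars will denote images in $\Gamma/N$. We claim that
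\begin{equation}\label{half}
-\log Pr(\bar Q,\bar P)\leq\lambda/2.
\end{equation}

Choose $g_1,\dots,g_4\in\Gamma$ independently and uniformly, and put
$$T_i=P\cap T_0^{g_i},\qquad B_i=Q\cap B_0^{g_i},\qquad W_i=W^{g_i}N.$$
Note that $[T_i,B_i]\leq W_i$. Write $w_{ij}=\log[W_i\cap W_j:N]$ and, whenever $\{i,j,k,l\}=\{1,2,3,4\}$,
$$\rho_l=2d_Q(B_i,B_j,B_k)+w_{ij}+w_{ik}+w_{jk}.$$
Let $a\in\widehat T_l=T_i\cap T_j\cap T_k$, and let $D$ be the subgroup of those $x\in Q$ with $[a,x]\in N$. If $x\in B_i\cap B_j$, then $[a,x]\in W_i\cap W_j$. So $\bar a$ has at most $e^{w_{ij}}$ conjugates under $B_i\cap B_j$, which means that
$$[B_i\cap B_j:D\cap B_i\cap B_j]\leq e^{w_{ij}}.$$
The same holds for the pairs $i,k$ and $j,k$. Apply Lemma \ref{product} to $B_i,B_j,B_k\leq Q$, using the intersections of $D$ with $B_j\cap B_k$, $B_i\cap B_k$ and $B_i\cap B_j$. Their product lies in $D$, and therefore $|\bar a^{\bar Q}|=[Q:D]\leq e^{\rho_l}$.

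It follows that $|\bar a^{\bar Q}|\leq e^{\rho_1+\dots+\rho_4}$ for every $a\in\widehat T_1\widehat T_2\widehat T_3\widehat T_4$. By Lemma \ref{product} this set has at least $|P|e^{-3d_P(T_1,\dots,T_4)}$ elements. Since $Pr(\bar Q,\bar P)$ is the average of $1/|\bar a^{\bar Q}|$ over $a\in P$, we get
$$-\log Pr(\bar Q,\bar P)\leq3d_P(T_1,\dots,T_4)+\rho_1+\dots+\rho_4.$$
By Lemma \ref{spread} the expectation of the right-hand side is at most
$$18\alpha\tau+4(6\alpha\beta+3\alpha\omega)\leq96\alpha\lambda=\lambda/2.$$
This proves \eqref{half}.

Put $Q_1=P\cap Q$. Then $Pr(\bar Q_1,\bar P)\geq Pr(\bar Q,\bar P)\geq e^{-\lambda/2}>Pr(K,G)$. In particular, we cannot have $N=1$, $P=G$ and $Q_1=K$ simultaneously, so the induction hypothesis applies to $\bar Q_1\leq\bar P\leq\bar\Gamma$. Let $T$ and $B$ be the preimages, in $P$ and $Q_1$ respectively, of the subgroups it provides. They are normal in $\Gamma$, and
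$$\log\big([P:T]\,[Q_1:B]\,|[\bar T,\bar B]|\big)\leq1536\lambda.$$
Since $[K:Q_1]\leq[K:Q][G:P]$, inequality \eqref{cost} gives
$$\log\big([G:P]\,[K:Q_1]\,|N|\big)\leq1536\lambda.$$
Adding the last two inequalities completes the proof.
\end{proof}

Two more lemmas are needed for Theorem \ref{polyneumann}. The first is known (see Thompson \cite{thompson} and Sabatini \cite{sabatini}); we include the short proof.

\begin{lemma}\label{abmax} Every finite group $B$ has a nilpotent subgroup $M$ of class at most $2$ with $[M:M']\geq[B:B']$.
\end{lemma}

\begin{proof} Choose $M\leq B$ minimal subject to $[M:M']\geq[B:B']$. Then $[M':S']<[M:S]$ for every proper subgroup $S$ of $M$. If $SM'=M$, then $[M':S']\geq[M':M'\cap S]=[M:S]$, and so $S=M$. Thus every maximal subgroup of $M$ contains $M'$, and $M$ is nilpotent.

Suppose that $\gamma_3(M)\neq1$, and take $N\trianglelefteq M$ of prime index in $\gamma_3(M)$. Commutation induces a nontrivial bimultiplicative map $M'\times M\to\gamma_3(M)/N$. Its kernels $D\leq M'$ and $S\leq M$ satisfy $[M':D]=[M:S]>1$. Since $[M,S,S]\leq N$, the three subgroups lemma gives $S'\leq D$. Hence $[M':S']\geq[M:S]$, a contradiction.
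\end{proof}

The second lemma is a statement of Khukhro--Makarenko type \cite{km}, with a polynomial bound.

\begin{lemma}\label{classtwo} Let $H$ and $N_0$ be normal subgroups of $\Gamma$, and let $M\leq H$ be nilpotent of class at most $2$. Put $s=[H:M]\,[M'N_0:N_0]$. Then $H$ has a nilpotent subgroup $R$ of class at most $2$, normal in $\Gamma$, such that $[H:R]\,[R'N_0:N_0]\leq s^{72}$.
\end{lemma}

\begin{proof} We use induction on $s$. If $s=1$, take $R=H=M$. Let $s>1$ and $\alpha=1/36$. Apply Lemma \ref{spread}(1) to $M\leq H$, and Lemma \ref{spread}(2) to the subgroup $M'N_0/N_0$ of $\Gamma/N_0$. This gives normal subgroups $P\leq H$ and $N\geq N_0$ of $\Gamma$ with $[H:P]\,[N:N_0]\leq s^{36}$. Moreover, we can choose $g_1,\dots,g_4\in\Gamma$ so that $M_i=P\cap M^{g_i}$ and $W_i=(M')^{g_i}N$ satisfy
$$3d_P(M_1,\dots,M_4)+\sum_{i<j}\log[W_i\cap W_j:N]\leq18\alpha\log s=\tfrac12\log s.$$

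Let $L$ be generated by the union of $\widehat M_1,\dots,\widehat M_4$. Any three elements of this union lie in a common $M_i$, so $L$ is nilpotent of class at most $2$. Any two of them lie in $M_i\cap M_j$ for some $i<j$, so the abelian group $L'$ is the product of the subgroups $L'\cap W_i\cap W_j$. Together with Lemma \ref{product} this yields
$$[P:L]\,[L'N:N]\leq e^{3d_P(M_1,\dots,M_4)}\prod_{i<j}[W_i\cap W_j:N]\leq s^{1/2}.$$
By induction $P$ has a nilpotent subgroup $R$ of class at most $2$, normal in $\Gamma$, with $[P:R]\,[R'N:N]\leq s^{36}$. Multiplying by $[H:P]\,[N:N_0]$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polyneumann}] Apply Lemma \ref{choice} with $K=G$ to find $b$ with $n_b+2m_b\leq3/\epsilon$. Lemma \ref{cent} gives $B\leq T=C_G(b)$ such that
$$[G:B]\,|B'|\leq[G:B]\,|[T,B]|\leq n_bm_b^2\leq\epsilon^{-3}.$$
For $M\leq B$ as in Lemma \ref{abmax} we have
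$$[G:M]\,|M'|=\frac{|G|}{[M:M']}\leq\frac{|G|}{[B:B']}\leq\epsilon^{-3}.$$
The subgroup $R$ is provided by Lemma \ref{classtwo}, with $H=G$, $N_0=1$ and $\Gamma=G\rtimes\operatorname{Aut}(G)$.
\end{proof}

\section{Sharpness of the bounds}

Our first example completes the proof of Theorem \ref{factorial}. It also shows that Theorem \ref{normal} fails for subnormal $K$.

\begin{example}\label{exwreath} Let $p$ be a prime, let $G=C_p\wr S_n$, and let $K$ be the first factor of the base group. Every nontrivial element of $K$ has exactly $n$ conjugates in $G$, so $Pr(K,G)\geq1/n$. Suppose that $T\trianglelefteq G$ and $B\leq K$ satisfy $[K:B]\,|[T,B]|<p$. Both factors are powers of $p$, so $B=K$ and $[T,K]=1$. Being normal, $T$ centralizes every conjugate of $K$, and hence lies in the base group. Thus $[G:T]\geq n!$. Here $p$ can be arbitrarily large compared with $n$.
\end{example}

The next example completes the proof of Theorem \ref{action}. It is built on the spaces of matrices used by Derksen and Makam \cite{dm}.

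\begin{example}\label{exwedge} Let $U=\mathbb F_p^{2k+1}$, with basis $e_1,\dots,e_{2k+1}$. The additive group $K=\Lambda^kU$ acts on $G=U\oplus\Lambda^{k+1}U$ by $(u,w)^x=(u,w+u\wedge x)$. Every orbit has size at most $m=p^{\binom{2k}k}$.

Let $B\leq K$, and order the basis monomials lexicographically. If $e_I$ is the leading monomial of $x\in B$ and $i\notin I$, then $e_{I\cup\{i\}}$ is the leading monomial of $e_i\wedge x\in[G,B]$. The inclusion graph between the $k$-subsets and the $(k+1)$-subsets of a $(2k+1)$-set is regular. So at least as many leading monomials occur in $[G,B]$ as in $B$, that is, $|[G,B]|\geq|B|$. Consequently
$$[K:B]\,|[G,B]|\geq|K|=m^{(2k+1)/(k+1)},$$
and the exponent tends to $2$ as $k$ grows.
\end{example}

The last example is the group-theoretic form of Tao's computation of the slice rank of a diagonal tensor.

\begin{example}\label{exdiag} Let $D$ be dihedral of order $8$, and let $x\in D$ be a noncentral involution. Put $G=D^k$ and $K=\langle x\rangle^k$, so that $Pr(K,G)=(3/4)^k$. Identify each of $G/C_G(K)$, $K$ and $G'$ with $\mathbb F_2^k$. Commutation then becomes coordinatewise multiplication.

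For a subspace $V$, let $I(V)$ be the set of positions at which some vector of $V$ has its first nonzero coordinate. Thus $|I(V)|=\dim V$. Let $T\leq G$ and $B\leq K$, and let $U$ be the image of $T$ in $G/C_G(K)$. Then $I([T,B])\supseteq I(U)\cap I(B)$, so $\dim[T,B]\geq\dim U+\dim B-k$. Hence
$$[G:T]\,[K:B]\,|[T,B]|\geq2^k=Pr(K,G)^{-\log2/\log(4/3)}.$$
The best exponent in Theorem \ref{main} therefore lies between $\log2/\log(4/3)$ and $4$.
\end{example}

\end{document}
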